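\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\wedge}
\newcommand{\step}{\mathbf{1}_{[1,\infty)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[Limits of products of residue currents]{A short proof of the limit
theorem for products of residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"ark\"ang and Samuelsson Kalm that a
recursively defined product of Cauchy-Fantappi\`e-Leray type currents is the
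limit, along admissible paths, of the products of the regularized factors. One
estimate covers both smooth and sharp cut-off functions and gives a rate of
convergence. The only non-elementary tool is resolution of singularities. We
also give short proofs of their two theorems on complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

If $f\not\equiv 0$ is holomorphic in a domain in $\C^n$, then $1/f$ has a
canonical extension as a current across the zeros of $f$. Herrera and
Lieberman, \cite{HL}, obtained it as the limit of $\chi(|f|^2/\eps)/f$ as
$\eps\to0$, where $\chi=\step$. Following Passare, \cite{PCrelle}, one may use
a smooth $\chi$ instead. Following Atiyah, \cite{At}, and Bernstein-Gel'fand,
\cite{BG}, one may also continue $|f|^{2\lambda}/f$ analytically to
$\lambda=0$. When $f$ is a section of a hermitian vector bundle, the same
procedures yield the Cauchy-Fantappi\`e-Leray type currents $U$ and $R$ of
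\cite{PTY} and \cite{A}, which take over the roles of $1/f$ and $\debar(1/f)$.

\begin{center}
---
\end{center}

\noindent Consider now several sections $f_1,\dots,f_q$ over a complex space,
with residue currents $R^j$ and regularizations $R^{j,\lambda}$ and
$R^{j,\eps}$. The product $R^q\w\dots\w R^1$ is defined one factor at a time,
as the value of $R^{q,\lambda}\w R^{q-1}\w\dots\w R^1$ at $\lambda=0$. The
older method of Coleff and Herrera, \cite{CH}, is to multiply the
$\eps$-regularizations and let the parameters tend to zero at very different
speeds.

\begin{definition}\label{paths}
A path to the origin in $[0,\infty)^q$ is \emph{weakly admissible} if for
every $\ell$ there is a constant $C_\ell$ such that
$\eps_j\le C_\ell\,\eps_{j+1}^\ell$, $1\le j<q$, along it. It is
\emph{admissible} if it also lies in $(0,\infty)^q$. At a point where
$\eps_1=\dots=\eps_m=0$, a regularized product is understood as the iterated
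limit $\lim_{\eps_m\to0}\cdots\lim_{\eps_1\to0}$.
\end{definition}

L\"ark\"ang and Samuelsson Kalm, \cite{LS}, proved that the two methods agree.

\begin{theorem}\label{special}
For smooth $\chi$, the currents $R^{q,\eps_q}\w\dots\w R^{1,\eps_1}$ tend to
$R^q\w\dots\w R^1$ along every weakly admissible path. For $\chi=\step$ they do
so along every admissible path.
\end{theorem}

Their general result, \cite[Theorem~11]{LS}, allows factors of type $U$ and
$R$ in any order. It is contained in Theorem~\ref{main} below, and our purpose
is to give it a simple proof.

The proof in \cite{LS} is the only one we know of in this generality. For
functions and smooth $\chi$ one can also use the arguments of \cite{PCrelle},
as is pointed out in \cite{ASWY}. In \cite{LS} the recursive product is first
identified with an iterated limit, using pseudomeromorphic currents,
\cite{AW}, and a lemma from \cite{BS}. A rank lemma from \cite{Ts} and a Taylor
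decomposition from \cite{CH} then lead to a real integral with $q$ parameters.
Its limit is taken from \cite{PCrelle} for smooth $\chi$ and from \cite{Ts} for
$\chi=\step$, and a diagonal argument deals with weakly admissible paths.

We never evaluate a limit in several parameters. After a resolution of
singularities, we integrate out the variables that divide $f_1$ but no other
$f_j$. This removes the first factor, with an error
$O(\eps_1^\omega\eps_2^{-b})$, and leaves an integral of the same kind with
$q-1$ factors. Such an error is negligible along an admissible path, so the
limit exists by induction. The estimate is uniform as $\chi$ tends to $\step$,
which settles the sharp case. It also gives a power rate of convergence, so
that a Mellin transform in one variable identifies the limit. None of the
results listed in the previous paragraph is needed.

Several ideas are borrowed. Hermitian metrics are removed by a non-holomorphic
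change of variables, as in \cite{LS}. Redundant factors are discarded already
in \cite{CH} and \cite{PCrelle}, there by a criterion of linear dependence.
The cancellation in Lemma~\ref{mean} goes back to \cite{HL} and \cite{CH},
fiberwise residues appear in \cite{CH}, and the Mellin transform is the
standard link between $\eps$ and $\lambda$, see \cite{Plambda} and
\cite{PTCanad}.

\begin{center}
---
\end{center}

\noindent For complete intersections more is proved in \cite{LS}, extending
\cite{BS} and \cite{S}. The smoothly regularized product is H\"older continuous
in $\eps\in[0,\infty)^q$, and the $\lambda$-regularized product is holomorphic
near $0\in\C^q$. The first statement fails for $\chi=\step$, \cite{PTex}. The
proofs in \cite{S}, \cite{BS}, and \cite{LS} rest on Whitney type division
lemmas. These too can be avoided: the factor with the largest parameter is
moved into the test form, and the resulting loss is recovered by a simple
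degree argument.

\smallskip

Section~\ref{results} contains the definitions and the precise statements.
Theorem~\ref{main}, and with it Theorem~\ref{special}, is proved in
Section~\ref{proof1}. Complete intersections are treated in
Section~\ref{proof2}, on which Section~\ref{proof1} does not depend.

\section{Formulation of the results}\label{results}

Throughout, $Z$ is a reduced complex space of pure dimension $n$. Smooth forms
on $Z$ are locally restrictions of smooth forms in an ambient manifold, and
currents are dual to the compactly supported ones. For $j=1,\dots,q$ we are
given a hermitian holomorphic vector bundle $E_j\to Z$ and two holomorphic
sections $f_j$, $\tilde f_j$ of $E_j^*$ with the same zero set. With $s_j$
denoting the pointwise minimal solution of $f_j\cdot s_j=|f_j|^2$, put
\[
h_j=|\tilde f_j|^2,\qquad
u^j_k=\frac{s_j\w(\debar s_j)^{k-1}}{|f_j|^{2k}},\quad k\ge1.
\]
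A \emph{smooth cut-off function} is a smooth $\chi$ on $[0,\infty)$ that
vanishes near $0$ and equals $1$ near $\infty$. Thus, for some $A>1$,
\begin{equation}\label{cutoff}
\chi=0\ \text{on }[0,1/A],\qquad \chi=1\ \text{on }[A,\infty),\qquad
\int_0^\infty|\chi'|\,dt\le A.
\end{equation}

For each $j$ choose $k_j\ge1$ and one of the three expressions
\begin{equation}\label{types}
g\,u^j_{k_j},\qquad \debar g\w u^j_{k_j},\qquad 1-g.
\end{equation}
We call it $P_j^\lambda$ when $g=h_j^\lambda$, $\re\lambda\gg0$, and
$P_j^\eps$ when $g=\chi_j(h_j/\eps)$. These are the regularizations of a
current $P_j$, which in the notation of \cite{LS} is $U^j_{k_j}$, $R^j_{k_j}$,
or $R^j_0$, respectively. The currents $U^j$ and $R^j$ are the sums of these
components. Since the choice is free for each $j$, all orderings of the factors
are included.

\begin{definition}\label{product}
The empty product is $1$, and $P_j\w\dots\w P_1$ is the value at $\lambda=0$ of
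the analytic continuation of $P_j^\lambda\w P_{j-1}\w\dots\w P_1$.
\end{definition}

The continuations are known to exist, \cite{AW}, \cite{LS}, and our proof shows
this anew.

If all $\chi_j=\step$, then $P_q^{\eps_q}\w\dots\w P_1^{\eps_1}$ acts by
integration over a tube. The three types in \eqref{types} impose the conditions
$h_j\ge\eps_j$, $h_j=\eps_j$, and $h_j<\eps_j$, and the orientation is given by
the rule $d\chi_j(h_j/\eps_j)=\delta_0(h_j-\eps_j)\,dh_j$. The proof shows that
this integral is well defined for all $\eps$ that we consider.

For $N\ge1$ let
\[
W_N=\{\eps;\ 0<\eps_j\le\eps_{j+1}^N,\ j=1,\dots,q\},
\qquad\text{where }\eps_{q+1}:=1/2.
\]
For every $N$, an admissible path eventually lies in $W_N$, and a weakly
admissible path eventually lies in its closure.

\begin{theorem}\label{main}
Let the $\chi_j$ be smooth cut-off functions, or let them all equal $\step$.
For every test form $\varphi$ there are positive constants $C$, $N$, $\omega$
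such that
\begin{equation}\label{mainest}
\Big|\int_Z P_q^{\eps_q}\w\dots\w P_1^{\eps_1}\w\varphi
-P_q\w\dots\w P_1.\,\varphi\Big|\le C\eps_q^\omega,\qquad\eps\in W_N.
\end{equation}
For smooth $\chi_j$ the iterated limits in Definition~\ref{paths} exist, and
\eqref{mainest} holds on the closure of $W_N$. In particular,
$P_q^{\eps_q}\w\dots\w P_1^{\eps_1}\to P_q\w\dots\w P_1$ along admissible
paths, and for smooth $\chi_j$ along weakly admissible paths.
\end{theorem}

\subsection{Complete intersections}
Let $e_j=\rank E_j$ and $V=\{f_1=\dots=f_q=0\}$. Here we assume that
\begin{equation}\label{ci}
\codim\{f_j=0,\ j\in J\}\ge\sum_{j\in J}e_j
\quad\text{for all }J\subseteq\{1,\dots,q\},
\end{equation}
empty zero sets being allowed. If $\codim V=\sum e_j$, then \eqref{ci} holds in
a neighborhood of $V$, since one equation lowers the local dimension by at most
one. This is the setting of \cite[Section~4]{LS}, where test forms are
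supported near $V$. The next two results are \cite[Theorems~13 and~14]{LS}. We
write $\|\varphi\|_M$ for the $C^M$-norm, defined through extensions in fixed
local embeddings.

\begin{theorem}\label{holder}
Assume \eqref{ci} and let the $\chi_j$ be smooth. Then the integral
$\mathcal I(\eps)$ in \eqref{mainest} extends to $[0,\infty)^q$ so that
$\mathcal I(0)=P_q\w\dots\w P_1.\,\varphi$ and
\[
|\mathcal I(\eps)-\mathcal I(\eps')|\le
C\|\varphi\|_M\sum_j|\eps_j-\eps_j'|^\omega.
\]
The positive constants $C$, $M$, $\omega$ depend on $\varphi$ only through its
support. Only $C$ depends on the $\chi_j$, through $A$ and their $C^M$-norms.
\end{theorem}

\begin{theorem}\label{analytic}
Assume \eqref{ci}. Then
$\int_Z P_q^{\lambda_q}\w\dots\w P_1^{\lambda_1}\w\varphi$ extends
holomorphically to $\bigcap_j\{\re\lambda_j>-\omega\}$, where $\omega>0$
depends on $\varphi$ only through its support.
\end{theorem}

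\section{Proof of Theorem \ref{main}}\label{proof1}

Let $\Delta$ be the unit polydisc in $\C^n$. If $a\in\mathbb N^n$, $\omega>0$,
and $\omega|a|\le1$, then
\begin{equation}\label{vol}
\vol\{x\in\Delta;\ |x^a|^2\le\eta\}\le C\eta^\omega,\qquad\eta>0,
\end{equation}
because at each point of this set some $|x_i|^2$ is at most $\eta^\omega$. All
the cancellation that we need is contained in the following lemma.

\begin{lemma}\label{mean}
Let $\psi$ be smooth on $\overline\Delta$. The mean value of $\psi/x^\alpha$
over any torus $\{|x_i|=r_i,\ i=1,\dots,n\}$, $0<r_i<1$, is bounded by
$C_\alpha\|\psi\|_{C^{|\alpha|}}$.
\end{lemma}

\begin{proof}
Let $n=1$. If $k+l<\alpha$, then $x^k\bar x^l/x^\alpha$ has mean zero on every
circle $|x|=r$. We may therefore subtract from $\psi$ its Taylor polynomial of
degree $\alpha-1$, and the remainder is at most
$C\|\psi\|_{C^\alpha}|x|^\alpha$. For $n>1$, apply this to one variable at a
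time; the mean in one variable commutes with derivatives in the others.
\end{proof}

We first treat a local model. Let $h_j=|x^{a_j}|^2\xi_j$, $j=1,\dots,q$, where
the $\xi_j$ are smooth and positive near $0\in\C^n$, and fix $\omega>0$ with
$\omega|a_j|\le1$ for all $j$. We say that $x_i$ \emph{occurs} in $h_j$ if it
divides $x^{a_j}$. Let $\mathcal S(h_1,\dots,h_q)$ be the space of forms
$\varphi/x^\alpha$, where $\varphi$ is a test form of any degree and every
variable dividing $x^\alpha$ occurs in some $h_j$. This space is closed
under~$d$. Put $\chi_j^\eps=\chi_j(h_j/\eps_j)$, and for each $j$ let
$\theta_j$ be either $\chi_j^\eps$ or $d\chi_j^\eps$.

\begin{proposition}\label{local}
There is a neighborhood of $0$ such that, for every
$\Phi\in\mathcal S(h_1,\dots,h_q)$ supported in it, there are constants $L$,
$C$, $N$ with
\[
\Big|\int\theta_q\w\dots\w\theta_1\w\Phi-L\Big|\le C\eps_q^\omega,
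\qquad\eps\in W_N.
\]
Here $L$ is independent of the smooth cut-off functions $\chi_j$, while $C$ and
$N$ depend on them only through $A$. The estimate also holds, with the same
$L$, when all $\chi_j=\step$.
\end{proposition}

\begin{proof}
We work in a small neighborhood of $0$ inside $\Delta$, and take $A=2$ if
$\chi_j=\step$. The letters $b$, $c$, $C$ denote positive constants that may
change from line to line. They do not depend on $\eps$ or $N$, and depend on
the $\chi_j$ only through $A$.

The factors $\theta_{j+1},\dots,\theta_q$ confine the integration to the set
$S_j$ where $h_k\ge\eps_k/A$ for all $k>j$. Since
$\eps_{j+1}\le\dots\le\eps_q$,
\begin{equation}\label{lower}
|x_i|^2\ge c\,\eps_{j+1}\ \text{ on }S_j
\quad\text{if $x_i$ occurs in one of }h_{j+1},\dots,h_q.
\end{equation}

\smallskip
\emph{Step 1: reduction to monomials.}
Call a variable \emph{private} to $h_j$ if it occurs in $h_j$ but in none of
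$h_{j+1},\dots,h_q$. If $h_j$ has no private variable, then \eqref{lower} gives
$h_j\ge c\,\eps_{j+1}^{|a_j|}>A\eps_j$ on $S_j$, provided that $N$ is large.
Then $\theta_j$ is identically $0$ or $1$ near $S_j$, so either the integral
vanishes or $\theta_j$ can be deleted. Deleting it changes neither the space
$\mathcal S$ nor the private variables of the other $h_k$, and the remaining
parameters lie in the corresponding set $W_N$. We may thus assume that every
$h_j$ has a private variable.

For $j=q,q-1,\dots,1$ in turn, pick a variable $x_i$ private to $h_j$ and take
$x_i\xi_j^{1/(2a_{ji})}$ as a new coordinate in its place. This is an
orientation preserving diffeomorphism near $0$, which multiplies $x_i$ by a
positive smooth function. Hence it preserves the form of $\Phi$ and of all the
$h_k$. It turns $\xi_j$ into $1$, and it does not affect $h_k=|x^{a_k}|^2$ for
$k>j$. So we may assume that $h_j=|x^{a_j}|^2$ for all $j$, and that
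$\supp\Phi\subset\Delta$.

The private variables make the vectors $a_j$ linearly independent. Thus, where
$h_1\cdots h_q\ne0$, the $h_j$ are locally part of a real coordinate system.
The integral with $\chi_j=\step$ is therefore well defined. For fixed $\eps$ it
is the limit of the integrals with smooth $\chi_j$ that increase from $0$ to
$1$ on intervals shrinking to the point $1$. These satisfy \eqref{cutoff} with
$A=2$, so it suffices to consider smooth $\chi_j$.

\smallskip
\emph{Step 2: removal of the first factor.}
In this reduced situation we prove the estimate for all $\Phi$ supported in
$\Delta$, by induction on $q$. If $q=0$, then $\Phi$ is smooth and the integral
is a constant. Let $q\ge1$ and write $x=(x',x'')$,
$\Delta=\Delta'\times\Delta''$, where $x'$ consists of all the variables
private to $h_1$. Then $\Theta=\theta_q\w\dots\w\theta_2$ is a form in $x''$
alone, and
\begin{equation}\label{mass}
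\int_{\Delta''}\big(|\Theta|+|d\Theta|\big)\,dV\le C\eps_2^{-b}.
\end{equation}
To see this, put $\rho_k(t)=t\chi_k'(t)$. Then
$d\chi_k^\eps=\rho_k(h_k/\eps_k)\,d\log h_k$, and $|d\log h_k|\le C/\eps_2$ on
$S_1$ for $k\ge2$, by \eqref{lower}. Moreover $|\chi_k|\le A$, and for
$\kappa\ge0$ and $a\ge1$,
\[
\int_{|z|<1}|\rho_k(\kappa|z|^{2a})|\,dV(z)
\le2\pi\int_0^\infty|\rho_k(\kappa r^{2a})|\,\frac{dr}{r}\le\pi A.
\]
We obtain \eqref{mass} by integrating first in a variable private to $h_2$,
then in one private to $h_3$, and so on.

Next we integrate $\Phi$ over $x'$. Its part of top degree in $x'$ is a sum of
terms $(\psi/x^\alpha)\,\beta\w dV(x')$, where $\psi$ is a test function and
$\beta$ is a constant form in $x''$. Let $\psi^\sharp(x)$ be the mean of
$\psi/(x')^{\alpha'}$ over the torus through $x'$, with $x''$ fixed, and put
\[
\Pi\Phi=\sum\frac{\beta}{(x'')^{\alpha''}}\int_{\Delta'}\psi^\sharp\,dV(x').
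\]
By Lemma~\ref{mean}, $\psi^\sharp$ and each of its $x''$-derivatives are
bounded. Hence $\Pi\Phi$ belongs to $\mathcal S(h_2,\dots,h_q)$ and has support
in $\Delta''$. It depends neither on $\eps$ nor on the $\chi_j$.

Since $\chi_1^\eps$ is constant on the tori, the integral of $\chi_1^\eps\Phi$
over $x'$ is given by the same formula, with $\chi_1^\eps\psi^\sharp$ in place
of $\psi^\sharp$. Every $x''$-variable that divides $x^\alpha$ or $x^{a_1}$
occurs in one of $h_2,\dots,h_q$. So on $S_1$, by \eqref{lower}, we have
$|(x'')^{-\alpha''}|\le C\eps_2^{-b}$, and $\chi_1^\eps=1$ unless
$|(x')^{a_1'}|^2\le C\eps_1\eps_2^{-b}$. By \eqref{vol}, the integral of
$\chi_1^\eps\Phi$ over $x'$ thus differs from $\Pi\Phi$ by at most
$C\eps_1^\omega\eps_2^{-b}$ on the support of $\Theta$. Together with
\eqref{mass} this gives
\begin{equation}\label{key}
\int\Xi\w\chi_1^\eps\Phi=\int_{\Delta''}\Xi\w\Pi\Phi
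+O(\eps_1^\omega\eps_2^{-b}),\qquad\Xi=\Theta\text{ or }d\Theta.
\end{equation}
Using Stokes' theorem, then \eqref{key} for $\Phi$ and for $d\Phi$, and then
Stokes' theorem again, we also get
\begin{equation}\label{key2}
\begin{aligned}
\int\Theta\w d\chi_1^\eps\w\Phi
&=-(-1)^{\deg\Theta}\int d\Theta\w\chi_1^\eps\Phi
-\int\Theta\w\chi_1^\eps\,d\Phi\\
&=\int_{\Delta''}\Theta\w(d\,\Pi\Phi-\Pi\,d\Phi)
+O(\eps_1^\omega\eps_2^{-b}).
\end{aligned}
\end{equation}
Stokes' theorem applies because $\Theta\w\chi_1^\eps\Phi$ and $\Theta\w\Pi\Phi$
are smooth and compactly supported.

If $N\omega\ge b+\omega$, the errors in \eqref{key} and \eqref{key2} are
$O(\eps_q^\omega)$ on $W_N$; recall that $\eps_2=1/2$ when $q=1$. The induction
hypothesis, applied to $\Pi\Phi$ or to $d\,\Pi\Phi-\Pi\,d\Phi$, completes the
proof.
\end{proof}

We use Hironaka's theorem, \cite{Hi}, \cite{BM}, in the following form. Given
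finitely many coherent ideal sheaves on $Z$, there is, locally over $Z$, a
proper modification $\pi\colon X\to Z$ with $X$ smooth and with the following
property. Each point of $X$ is the center of a chart in which every pulled-back
ideal is zero or generated by a monomial, and in which the exceptional set lies
in the union of the coordinate hyperplanes.

Apply this to the ideals of the $f_j$ and the $\tilde f_j$, and suppress
$\pi^*$ from the notation. On a component of $X$ where $f_j\equiv0$, the forms
$P_j^\eps$ and $P_j^\lambda$ are both $0$ or both $1$, so this case can be
disregarded. Otherwise $f_j=x^{m_j}f_j'$ in a chart, with $f_j'$ non-vanishing,
and $s_j$ is $\bar x^{m_j}$ times a smooth section. Consequently
\begin{equation}\label{chart}
h_j=|x^{a_j}|^2\xi_j,\qquad u^j_k=v^j_k/x^{km_j},
\end{equation}
where $\xi_j>0$ and $v^j_k$ are smooth, and $x^{a_j}$ and $x^{m_j}$ contain the
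same variables.

\begin{proof}[Proof of Theorem \ref{main}]
The statement is local. Multiplication by $P_j^\lambda$, $\re\lambda\gg0$, or
by a smooth $P_j^\eps$ commutes with $\pi_*$, and so do limits and analytic
continuation. Tube integrals are also unchanged by passing to $X$, since the
tubes in Step~1 above meet the coordinate hyperplanes in null sets. We may
therefore assume that $Z=X$.

Only the part of $\varphi$ of bidegree $(n,*)$ contributes, and for this part
$\debar\chi_j^\eps$ can be replaced by $d\chi_j^\eps$. Expand the factors
$1-\chi_j^\eps$ and use \eqref{chart} and a partition of unity. The integral in
\eqref{mainest} becomes a finite sum of integrals as in
Proposition~\ref{local}, each involving some of the indices $1,\dots,q$. Hence
\eqref{mainest} holds, for both kinds of $\chi_j$, with $P_q\w\dots\w P_1$
replaced by a functional $T_q$ that is independent of the $\chi_j$. The
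exponent $\omega$ depends on $\varphi$ only through its support, and $T_q$ is a
current by the Banach-Steinhaus theorem. In the same way the first $m$ factors
define a current $T_m$. We put $T_0=1$.

From now on let the $\chi_j$ be smooth. For fixed positive
$\eps_{m+1},\dots,\eps_q$, the corresponding factors can be regarded as part of
the test form. Letting $(\eps_1,\dots,\eps_m)\to0$ along an admissible path in
the estimate just proved, we find that
\begin{equation}\label{boundary}
\big|P_q^{\eps_q}\w\dots\w P_{m+1}^{\eps_{m+1}}\w T_m.\,\varphi
-T_q.\,\varphi\big|\le C\eps_q^\omega
\end{equation}
if $(0,\dots,0,\eps_{m+1},\dots,\eps_q)\in\overline{W_N}$. With $(j-1,j)$ in
place of $(m,q)$, this says that
\begin{equation}\label{rate}
F(t):=P_j^t\w T_{j-1}.\,\varphi=T_j.\,\varphi+O(t^\omega),\qquad t\to0,
\end{equation}
where $P_j^t$ is $P_j^\eps$ with $\eps=t$. Thus $T_m$ is the iterated limit in
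Definition~\ref{paths}, and \eqref{boundary} extends our estimate to
$\overline{W_N}$.

It remains to show that $T_j=P_j^\lambda\w T_{j-1}|_{\lambda=0}$. For $h\ge0$
and $\re\lambda>0$, the substitution $s=h/t$ and an integration by parts give
\begin{equation}\label{mellin}
\lambda\int_0^\infty\chi_j(h/t)\,t^{\lambda-1}dt=c_j(\lambda)h^\lambda,
\qquad c_j(\lambda):=\int_0^\infty\chi_j'(s)s^{-\lambda}ds.
\end{equation}
The function $c_j$ is entire and $c_j(0)=1$. Let $P_j$ be of one of the first
two types in \eqref{types}. Near $\supp\varphi$ the form $P_j^t$ vanishes for
$t$ larger than some $t_0$, and by \eqref{chart} each of its derivatives is
bounded by a constant times a power of $1/t$. As $T_{j-1}$ has finite order
there, we may apply it under the integral sign when $\re\lambda\gg0$. This
yields
\begin{align*}
c_j(\lambda)\,P_j^\lambda\w T_{j-1}.\,\varphi
&=\lambda\int_0^{t_0}F(t)\,t^{\lambda-1}dt\\
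&=t_0^\lambda\,T_j.\,\varphi
+\lambda\int_0^{t_0}\big(F(t)-T_j.\,\varphi\big)\,t^{\lambda-1}dt.
\end{align*}
By \eqref{rate}, the last line is holomorphic for $\re\lambda>-\omega$ and
equals $T_j.\,\varphi$ at $\lambda=0$. For the third type, apply the same
argument to $1-P_j$. Hence $T_j=P_j\w\dots\w P_1$ for all $j$.
\end{proof}

\section{Proof of Theorems \ref{holder} and \ref{analytic}}\label{proof2}

Both theorems follow from a bound for the mixed derivative of $\mathcal I$ in
all the variables $\eps_j$. Let $\rho_j\in C_c^\infty((0,\infty))$, put
$\rho_j^\eps=\rho_j(h_j/\eps_j)$, and let $Q_j$ be one of the forms
$\rho_j^\eps u^j_{k_j}$, $\debar\rho_j^\eps\w u^j_{k_j}$, $\rho_j^\eps$. Set
\[
G(\eps)=\int_ZQ_q\w\dots\w Q_1\w\varphi,
\]
where $\varphi$ is supported in a fixed compact set. Notice that $G$ vanishes
as soon as some $\eps_j$ is large.

\begin{proposition}\label{shell}
If \eqref{ci} holds, then $|G(\eps)|\le C\|\varphi\|_M(\min_j\eps_j)^\omega$.
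Here $M$ and $\omega>0$ are independent of the $\rho_j$, and $C$ depends on
them only through their supports and $C^M$-norms.
\end{proposition}

\begin{proof}
We may assume that $Z$ is embedded in a domain with coordinates $z$, that the
bundles are trivial, and, after renumbering and dilating the $\rho_j$, that
$\eps_1\le\dots\le\eps_q\le1/2$. We use induction on $q$ and prove the two
estimates
\begin{align}
|G(\eps)|&\le C\|\varphi\|_M\,\eps_1^\omega\eps_q^{-b}\qquad(q\ge2),
\label{one}\\
|G(\eps)|&\le C\|\varphi\|_M\,\eps_q^\omega\,|\log\eps_1|^n.\label{two}
\end{align}
They imply the proposition, with a smaller $\omega$. For $q=1$ this is clear
from \eqref{two}. For $q\ge2$, their geometric mean with weights in the ratio
$\omega:b$ gives
$|G|\le C\|\varphi\|_M\,\eps_1^{\omega^2/(\omega+b)}|\log\eps_1|^n$.

To prove \eqref{one}, note that $h_q\ge c\,\eps_q$ on the support of
$Q_q\w\varphi$. By the Nullstellensatz, $|f_q|^2\ge c\,\eps_q^m$ there for some
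$m$. The denominator of $u^q_{k_q}$ can thus be cut off below this level
without changing $Q_q\w\varphi$ on $Z$. Extending $h_q$, $|f_q|^2$, and $s_q$
to the ambient domain, we get
$\|Q_q\w\varphi\|_M\le C\eps_q^{-b}\|\varphi\|_M$. Now apply the induction
hypothesis to the test form $Q_q\w\varphi$.

We turn to \eqref{two}. The form $Q_q\w\dots\w Q_1$ has degree at most
$\sum e_j$, with equality only if $Q_j=\debar\rho_j^\eps\w u^j_{e_j}$ for all
$j$. The form $u^j_{e_j}$ is $\debar$-closed. Indeed, with
$\sigma=s_j/|f_j|^2$ we have $\debar u^j_{e_j}=(\debar\sigma)^{e_j}$, which
vanishes since $f_j\cdot\debar\sigma=0$. In the case of equality, Stokes'
theorem thus lets us replace $Q_1$ by $\rho_1^\eps u^1_{e_1}$ and $\varphi$ by
$\pm\debar\varphi$. By \eqref{ci} we may therefore assume that $\varphi$ has
bidegree $(n,r)$ with $r>\dim V$. Write
$\varphi=\sum_{|L|=r}\varphi_L\w d\bar z_L$.

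Choose $\pi$ so that, in addition to \eqref{chart}, the ideal generated by all
the $\tilde f_j$ together is generated by a monomial $x^\gamma$ in each chart.
Then $|x^\gamma|^2\le C\sum h_j$. We use a standard degree argument, cf.\
\cite{PTY} and \cite{S}. If $x_i$ divides $x^\gamma$, then $\pi$ maps
$\{x_i=0\}$ into $V$, so $dz_L$ pulls back to zero on this hyperplane. Each
term of the holomorphic form $\pi^*dz_L$ therefore contains $dx_i$ or is
divisible by $x_i$. Hence $\pi^*\varphi$ stays smooth when multiplied by any
product of forms $d\bar x_i/\bar x_i$ with $x_i$ dividing $x^\gamma$.

With $\tilde\rho_j(t)=t\rho_j'(t)$ we have
\[
\debar\rho_j^\eps=\tilde\rho_j(h_j/\eps_j)
\Big(\sum_ia_{ji}\frac{d\bar x_i}{\bar x_i}+\frac{\debar\xi_j}{\xi_j}\Big).
\]
Using a partition of unity and writing $1/\bar x_i=x_i/|x_i|^2$, we see that
$G$ is a finite sum of integrals
\begin{equation}\label{terms}
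\int_\Delta\frac{\psi(x)\prod_j\tau_j(t_j\xi_j(x))}
{x^\alpha\prod_{i\in I}|x_i|^2}\,dV(x),\qquad t_j=|x^{a_j}|^2/\eps_j.
\end{equation}
Here $\tau_j$ is $\rho_j$ or $\tilde\rho_j$, and
$\|\psi\|_{C^{|\alpha|}}\le C\|\varphi\|_M$. Each $x_i$ with $i\in I$ occurs in
some $h_j$ but does not divide $x^\gamma$.

On a torus the $t_j$ and the $|x_i|$ are constant. For fixed $t$, the numerator
in \eqref{terms} vanishes identically unless $1/C\le t_j\le C$ for all $j$, and
so its $C^{|\alpha|}$-norm is at most $C\|\varphi\|_M$, uniformly in $t$. By
Lemma~\ref{mean}, the mean of the integrand over a torus is at most
$C\|\varphi\|_M/\prod_{i\in I}|x_i|^2$. The mean is zero unless
$|x_i|^2\ge c\,\eps_1$ for $i\in I$ and $|x^\gamma|^2\le C\eps_q$. Integration
in the $x_i$, $i\in I$, thus contributes at most $C|\log\eps_1|^n$, and by
\eqref{vol} the other variables contribute at most $C\eps_q^\omega$. This
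proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{holder} and \ref{analytic}]
Condition \eqref{ci} passes to subfamilies. After expanding the product, we may
therefore replace the type $1-g$ in \eqref{types} by $g$. Take
$\rho_j(t)=t\chi_j'(t)$. Then, with $c_j$ as in \eqref{mellin},
\[
\chi_j(h/\eps_j)=\int_{\eps_j}^\infty\rho_j(h/t)\,\frac{dt}{t},\qquad
c_j(\lambda_j)h^{\lambda_j}=\int_0^\infty\rho_j(h/t)\,t^{\lambda_j}\frac{dt}{t}.
\]
Let $\Gamma(\lambda)$ be the integral in Theorem~\ref{analytic}. By Fubini's
theorem, for $\eps_j>0$ and $\re\lambda_j\gg0$,
\[
\mathcal I(\eps)=\int_{\{t_j\ge\eps_j\ \forall j\}}
\frac{G(t)\,dt}{t_1\cdots t_q},\qquad
\Gamma(\lambda)\prod_jc_j(\lambda_j)=\int_{(0,\infty)^q}
\frac{G(t)\,t^\lambda\,dt}{t_1\cdots t_q}.
\]
The function $G$ has bounded support, and Proposition~\ref{shell} gives
$|G(t)|\le C\|\varphi\|_M(t_1\cdots t_q)^\omega$ with a new $\omega\in(0,1]$.
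The first formula now gives the H\"older estimate, and Theorem~\ref{main}
identifies $\mathcal I(0)$.

The last integral is holomorphic where all $\re\lambda_j>-\omega$. Neither
$\Gamma$ nor $\omega$ depends on the $\chi_j$. At any given point $\lambda$ we
can make all $c_j(\lambda_j)$ non-zero, by letting $\chi_j$ increase from $0$
to $1$ on a short interval around $1$. Hence $\Gamma$ has no poles in this
region.
\end{proof}

\end{document}
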